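\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\is}{i_{\mathfrak{s}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\cohom}{cohom}

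\begin{document}

\title[The index of symmetry and rigidity]{The index of symmetry and the rigidity of\\ rank-one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the index of symmetry of Riemannian manifolds that are not assumed to be homogeneous. We prove that a real-analytic metric on an even-dimensional sphere, or on a complex, quaternionic or octonionic projective space, is symmetric as soon as each point admits one non-zero Killing field that is parallel at that point. On odd-dimensional spheres, two independent such fields force the metric to be round or one of two explicit Hopf--Berger metrics. The same classification holds for smooth metrics of positive curvature on arbitrary simply connected manifolds. Examples show that the hypotheses are sharp.
\end{abstract}

\maketitle

\section{Introduction}

A Killing field $X$ of a Riemannian manifold $M$ is an \emph{infinitesimal transvection} at $x\in M$ if $(\nabla X)_x=0$. Symmetric spaces are the complete manifolds having, at each point, an infinitesimal transvection in every direction. Olmos, Reggiani and Tamaru~\cite{ORT} turned this description into a numerical invariant, the \emph{index of symmetry}
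\[
\is(M)=\min_{x\in M}\dim\g s_x,\qquad\text{where}\quad \g s_x=\{X_x: X\text{ is Killing and }(\nabla X)_x=0\}.
\]
The subspace $\g s_x$ is tangent to a totally geodesic symmetric submanifold, the \emph{leaf of symmetry} through~$x$.

The index of symmetry has been computed for compact naturally reductive spaces~\cite{ORT} and studied for K\"ahler flag manifolds~\cite{Podesta}. Compact homogeneous spaces of small co-index are treated in~\cite{BOR,Reggiani}. Recently, Cidre-D\'iaz, Olmos and Rodr\'iguez-V\'azquez~\cite{CORV} determined the index of every homogeneous metric on the \emph{compact rank-one symmetric spaces} (CROSSes)
\[
\s S^n,\qquad \C\s P^n,\qquad \HH\s P^n,\qquad \OO\s P^2 .
\]
They found that the only non-symmetric ones with index at least two are, up to scaling, the Hopf--Berger spheres $\s S^{4n+3}_{\HH,1/2}$ and $\s S^{15}_{\OO,1/2}$. These are obtained by multiplying the round metric by $\frac12$ along the fibers of the quaternionic and the octonionic Hopf fibration, and their indices are $3$ and $7$.

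All of these results start from a transitive group of isometries. The definition of $\is(M)$ does not, and there are many inhomogeneous manifolds with large index of symmetry, see \S\ref{subsec:examples}. Our aim is to find out how much symmetry a few transvections produce by themselves. We show that on a CROSS very few are needed. The relevant condition is
\begin{equation}\label{eq:star}
\is(M)\ge2,\qquad\text{or}\qquad \is(M)\ge1\ \text{ and $\dim M$ is even}.\tag{$*$}
\end{equation}

\begin{TheoremA}
Let $M$ be a closed, simply connected, real-analytic Riemannian manifold whose cohomology ring with $\Z_2$ coefficients is generated by one element. If $M$ satisfies~\eqref{eq:star}, then $M$ is homogeneous.

In particular, a real-analytic metric on a simply connected CROSS of dimension at least two satisfies~\eqref{eq:star} if and only if it is homothetic to
\[
\text{the symmetric metric},\qquad \s S^{4n+3}_{\HH,1/2},\qquad\text{or}\qquad \s S^{15}_{\OO,1/2}.
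\]
\end{TheoremA}

Thus, among analytic metrics on an even-dimensional CROSS, the symmetric one is characterized by a single transvection at each point, instead of $\dim M$ of them. No assumption is made on the curvature or on the size of the isometry group. Since homogeneous homotopy spheres are standard~\cite{Bredon61}, no exotic sphere carries an analytic metric satisfying~\eqref{eq:star}.

Theorem~A is sharp in three ways, see Proposition~\ref{prop:examples}. Every odd-dimensional sphere of dimension at least three has inhomogeneous analytic metrics of index one. Every $\s S^n$ with $n\ge3$ has inhomogeneous \emph{smooth} metrics of index at least $\lfloor\frac{n-1}{2}\rfloor$. Finally, the theorem is false if $\Z_2$ is replaced by $\mathbb Q$.

The smooth counterexamples can be chosen to have non-negative curvature. In positive curvature, on the other hand, neither analyticity nor a topological hypothesis is needed. Our second result belongs to the program of classifying positively curved manifolds with symmetry~\cite{Grove}.

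\begin{TheoremB}
Let $M$ be a complete smooth Riemannian manifold with $\is(M)>0$ and $\dim M\geq2$.
\begin{enumerate}[\rm(i)]
\item If there is a point at which no sectional curvature vanishes, then $M$ is homogeneous.
\item Assume that $M$ is simply connected and positively curved. If $M$ satisfies~\eqref{eq:star}, then it is homothetic to a CROSS with its symmetric metric, to $\s S^{4n+3}_{\HH,1/2}$, or to $\s S^{15}_{\OO,1/2}$. Otherwise, $M$ is an odd-dimensional sphere or an Aloff--Wallach space, with a homogeneous metric.
\end{enumerate}
\end{TheoremB}

The Hopf--Berger spheres in (ii) do have positive curvature~\cite{VZ}. We do not determine which positively curved Aloff--Wallach metrics, if any, have index one.

Theorem~A follows from a structure theorem that holds with no restriction on the cohomology. In a symmetric space, transvections come together with isometric involutions. We show that a part of this persists whenever the index of symmetry is positive. The involutions that we construct fix open pieces of slices to the orbits of the isometry group, and they need not belong to its identity component.

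We write $\cohom(M)$ for the codimension of a principal orbit of $\Isom^0(M)$. For a closed connected manifold $P$, we write $\widehat P$ for its \emph{mod $2$ homology cover}. This is the finite regular cover associated with the subgroup of $\pi_1(P)$ generated by all squares, and its deck group is $H_1(P;\Z_2)$.

\begin{TheoremC}
Let $M$ be a closed, simply connected, real-analytic Riemannian manifold with $\is(M)>0$. Then there are a leaf of symmetry $L$ of dimension $\is(M)$ and closed connected Riemannian manifolds
\[
M=M_0,\ M_1,\ \ldots,\ M_m=N
\]
such that each $M_{k+1}$ is a component of the fixed point set of an elementary abelian $2$-group of isometries of $\widehat M_k$. Moreover, if $r$ denotes the rank of $L$ and $r_1$ the rank of its semisimple local factor, then:
\begin{enumerate}[\rm(i)]
\item the induced totally geodesic immersion $N\to M$ meets every orbit of $\Isom^0(M)$, and $\dim N\ge r+\cohom(M)$;
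\item $N$ has $r_1$ linearly independent parallel vector fields;
\item a torus acts isometrically on $N$, and all of its orbits have dimension at least $r$;
\item if $L$ is flat, then $\dim M-\dim N$ is even.
\end{enumerate}
\end{TheoremC}

Theorem~C makes Smith theory available: if $M$ has the $\Z_2$-cohomology of a CROSS, then $N$ has that of a sphere or a projective space, and (ii) and (iii) leave almost no room for it.

When $M$ is symmetric, $N$ is a maximal flat, and the chain $M_k$ is in the spirit of the work of Chen and Nagano~\cite{CN} on fixed sets of involutions. In general, $N$ plays the role of a generalized section in the sense of Gorodski, Olmos and Tojeiro~\cite{GOT}. The closest work on inhomogeneous partially symmetric spaces that we know of is due to Gorodski and Olmos~\cite{GO1,GO2}. They study Euclidean submanifolds for which an involution reversing all but one tangent direction is given at each point. In our setting no involution is given, and the number of symmetric directions may be as small as one.

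\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains background on the index of symmetry (\S\ref{subsec:index}) and on manifolds whose mod $2$ cohomology has one generator (\S\ref{subsec:smith}). In Section~\ref{sec:inv} we study the Jacobi operator of a transvection and prove Theorem~B(i) (\S\ref{subsec:jacobi}), describe how transvections vary transversally to the orbits (\S\ref{subsec:normal}), and construct the involutions of Theorem~C (\S\ref{subsec:inv}). In Section~\ref{sec:cross} we prove Theorem~A (\S\ref{subsec:proofA}), give the examples (\S\ref{subsec:examples}), and finish the proof of Theorem~B (\S\ref{subsec:positive}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Killing fields and the index of symmetry}\label{subsec:index}
All Riemannian manifolds are connected and complete. We put $\s G=\Isom^0(M)$ and identify its Lie algebra $\g g$ with the space of Killing fields, so that $\Ad(g)X=g_*X$. Brackets are those of vector fields, and $\ad_X=[X,\cdot\,]$. For a subspace $\g v\subset\g g$ we write $\g v\cdot x=\{X_x:X\in\g v\}$, and $\g z(\g v)$ for its centralizer in $\g g$. For $x\in M$ we set
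\[
\g h_x=\{X\in\g g:X_x=0\},\qquad \g p_x=\{X\in\g g:(\nabla X)_x=0\},\qquad \nu_x=(\g g\cdot x)^\perp\subset T_xM .
\]
Evaluation at $x$ identifies $\g p_x$ with $\g s_x$. We have $[\g p_x,\g p_x]\subset\g h_x$ and $[\g h_x,\g p_x]\subset\g p_x$, so $\g p_x$ is a Lie triple system. It is the Lie triple system of the leaf of symmetry through $x$. If $M$ is homogeneous, then $\g s$ is a $\s G$-invariant integrable distribution. We refer to~\cite[\S3]{ORT} for these facts. The Koszul formula gives, as in~\cite[\S3]{ORT},
\begin{equation}\label{eq:koszul}
\langle[X,Y],Z\rangle_x-\langle Y,[X,Z]\rangle_x=\langle X,[Y,Z]\rangle_x\qquad\text{for $X\in\g p_x$ and $Y,Z\in\g g$}.
\end{equation}
Our curvature convention is $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$, so that every Killing field satisfies $\nabla_u(\nabla X)=R(u,X)$. For $X\in\g p_x$, the self-adjoint operator $R_X=R(\cdot\,,X_x)X_x$ is the Jacobi operator of $X_x$.

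The space $\g p_x$ is the kernel of a linear map that depends smoothly on $x$. Hence $\dim\g p_x$ is upper semicontinuous, and it is locally constant on an open dense set, over which the $\g p_x$ form a smooth vector bundle. If $M$ is analytic, so are its Killing fields, and $\dim\g p_x=\is(M)$ on an open dense set.

Assume now that $M$ is compact, and fix an $\Ad(\s G)$-invariant inner product $b$ on $\g g$. Let
\[
\g p_x^0=\{X\in\g p_x:[X,\g p_x]=0\},\qquad \g p_x^1=[[\g p_x,\g p_x],\g p_x].
\]
These subspaces correspond to the flat and to the semisimple local factor of the leaf. The invariance of $b$ shows that $\g p_x^0$ is the orthogonal complement of $\g p^1_x$ in $\g p_x$. The connected isotropy group normalizes the torus $\overline{\Exp\g p_x^0}$, and therefore centralizes it. Since $\g p_x^1\subset[\g h_x,\g g]$ and $\g g=\g z(\g h_x)\oplus[\g h_x,\g g]$, we obtain
\begin{equation}\label{eq:split}
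\g p_x=\g p_x^0\oplus\g p_x^1,\qquad \g p_x^0=\g p_x\cap\g z(\g h_x),\qquad \g p_x^1=\g p_x\cap[\g h_x,\g g].
\end{equation}
We will also use that any two maximal abelian subspaces of a Lie triple system $\g q\subset\g g$ are conjugate under the connected group with Lie algebra $[\g q,\g q]$, see~\cite[Chapter~V, \S6]{Helgason}.

For homogeneous metrics on CROSSes we rely on the following part of~\cite[Theorem~A]{CORV}.

\begin{theorem}\label{th:CORV}
Let $M$ be a non-symmetric homogeneous Riemannian manifold diffeomorphic to a simply connected CROSS. If $\dim M$ is even, then $\is(M)=0$. If $\dim M$ is odd, then $\is(M)\le1$, unless $M$ is homothetic to $\s S^{4n+3}_{\HH,1/2}$ or $\s S^{15}_{\OO,1/2}$, whose indices are $3$ and $7$.
\end{theorem}

\subsection{Manifolds whose mod $2$ cohomology has one generator}\label{subsec:smith}
We call a closed connected manifold $P$ \emph{monogenic} if $H^*(P;\Z_2)=\Z_2[a]/(a^{\ell+1})$ for some $\ell\ge0$ and some class $a$ of degree $d\ge1$. The next two lemmas are classical, compare~\cite[Chapter~VII]{Bredon}. We include the short arguments.

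\begin{lemma}\label{lem:smith}
Let $P$ be monogenic.
\begin{enumerate}[\rm(i)]
\item $\widehat P$ is monogenic. If $\dim P\ge2$, then $H^1(\widehat P;\Z_2)=0$.
\item Every component of the fixed point set of a smooth action of an elementary abelian $2$-group on $P$ is monogenic.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H^1(P;\Z_2)=0$, then $\widehat P=P$. Otherwise $d=1$, and $\widehat P$ is the double cover classified by $a$. It is a $\Z_2$-homology sphere by the Gysin sequence. This proves (i).

For (ii), by induction it suffices to consider one involution and a component $F$ of its fixed point set. In the Borel fibration $P\to P_{\Z_2}\to\R\s P^\infty$ the class $a$ is transgressive, and its transgression vanishes because a fixed point gives a section. By the Leray--Hirsch theorem, $H^*(P_{\Z_2};\Z_2)$ is generated by a lift of $a$ and the generator $\omega$ of $H^*(\R\s P^\infty;\Z_2)$. By the localization theorem~\cite[Chapter~3]{AP}, restriction to $F$ induces a surjection
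\[
H^*(P_{\Z_2};\Z_2)[\omega^{-1}]\longrightarrow H^*(F;\Z_2)[\omega,\omega^{-1}].
\]
Setting $\omega=1$, we see that $H^*(F;\Z_2)$ is generated by one element as an ungraded algebra. So its maximal ideal $I=H^{>0}(F;\Z_2)$ satisfies $\dim I/I^2\le1$, and the generator can be chosen homogeneous.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $P$ be a monogenic Riemannian manifold.
\begin{enumerate}[\rm(i)]
\item If $P$ has a non-zero parallel vector field, then $\dim P=1$.
\item If a torus acts isometrically on $P$ with all orbits of dimension at least $r\ge1$, then $r=1$ and $\dim P$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\dim P\ge2$. Both hypotheses lift to $\widehat P$, so by Lemma~\ref{lem:smith}(i) we may also assume that $d\ge2$. Then $b_1(P;\R)=0$, and there is no non-zero parallel field. This proves (i).

In (ii) the torus has no fixed points, so $\chi(P)=0$ and $d$ is odd. Then $a^2=\mathrm{Sq}^1\mathrm{Sq}^{d-1}a=0$, because $H^{2d-1}(P;\Z_2)=0$. Thus $P$ is an odd-dimensional $\Z_2$-homology sphere, and hence a rational homology sphere. By Borel's formula~\cite[Chapter~XIII]{Borel}, when a torus acts on a rational homology sphere some subtorus of codimension at most one has a fixed point. Therefore $r=1$.
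\end{proof}

\section{The index of symmetry and isometric involutions}\label{sec:inv}

\subsection{The Jacobi operator of a transvection}\label{subsec:jacobi}
In this subsection $M$ is smooth and need not be compact. The starting point is to differentiate the equation $\nabla X=0$ with respect to the base point.

\begin{lemma}\label{lem:jacobi}
Let $y(t)$ be a smooth curve with $y(0)=x$ and $y'(0)=u$, and let $X(t)$ be a smooth curve in $\g g$ with $X(t)\in\g p_{y(t)}$. Put $X=X(0)$ and $Z=X'(0)$. Then
\begin{equation}\label{eq:jacobi}
R_Xu=-[X,Z]_x .
\end{equation}
In particular,
\begin{equation}\label{eq:jacobi2}
R_XY_x=-[X,[X,Y]]_x\qquad\text{for all $X\in\g p_x$ and $Y\in\g g$}.
\end{equation}
\end{lemma}

\begin{proof}
The covariant derivative of the identity $(\nabla X(t))_{y(t)}=0$ at $t=0$ is $R(u,X_x)+(\nabla Z)_x=0$. Applying it to $X_x$ and using $(\nabla_XZ)_x=[X,Z]_x+(\nabla_ZX)_x=[X,Z]_x$, we get~\eqref{eq:jacobi}. For~\eqref{eq:jacobi2}, let $\phi_t$ be the flow of $Y$ and take $y(t)=\phi_t(x)$ and $X(t)=(\phi_t)_*X$. Then $Z=[X,Y]$.
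\end{proof}

\begin{proposition}\label{prop:flat}
Assume that $\dim\g p_y$ is constant for $y$ near $x$. Then $\nu_x\subset\ker R_X$ for every $X\in\g p_x$.
\end{proposition}

\begin{proof}
The field $X$ extends to a section of the bundle $\g p$ near $x$, so Lemma~\ref{lem:jacobi} applies to every $u\in T_xM$. Hence the image of $R_X$ lies in $\g g\cdot x$. As $R_X$ is self-adjoint, it vanishes on $(\g g\cdot x)^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~B(i)]
The points at which no sectional curvature vanishes form a non-empty open set. So it contains a point $x$ near which $\dim\g p_y$ is constant. Let $X\in\g p_x$ be non-zero. By Proposition~\ref{prop:flat}, any non-zero vector in $\nu_x$ spans with $X_x$ a plane of zero curvature. Hence $\nu_x=0$ and the orbit of $x$ is open. It is also complete, so it equals $M$.
\end{proof}

\subsection{Transvections along normal geodesics}\label{subsec:normal}
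For the rest of this section, $M$ is closed, simply connected and analytic, and $\is(M)>0$. Let $U$ be the open dense set of points $y$ that lie on a principal orbit and satisfy $\dim\g p_y=\is(M)$.

For an abelian subspace $\g a\subset\g g$, let $\s T(\g a)$ be the torus $\overline{\Exp\g a}$. Outside a countable union of proper subspaces, every $X\in\g a$ generates a dense one-parameter subgroup of $\s T(\g a)$. We call such an $X$ \emph{generic}. It satisfies $\ker\ad_X=\g z(\g a)$.

Among all pairs $(x,\g a)$, where $x\in U$ and $\g a$ is a maximal abelian subspace of $\g p_x$, we fix one such that
\begin{equation}\label{eq:choice}
\text{$\dim\g z(\g a)$ is minimal and, subject to this, $\dim\s T(\g a)$ is maximal.}
\end{equation}
We write $\s T=\s T(\g a)$, with Lie algebra $\g t$, and $\s H=\s G_x$, with Lie algebra $\g h$. We have $\g a=\g p_x^0\oplus\g a^1$, where $\g a^1$ is maximal abelian in $\g p_x^1$. Let $L$ be the leaf of symmetry through $x$, so that $r=\dim\g a$ and $r_1=\dim\g a^1$.

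Let $\Sigma=\exp_x(\nu_x)$. This set meets every orbit. Let $\Sigma_0\subset U$ be the image under $\exp_x$ of a small open ball centered at $0\in\nu_x$. Since the orbit of $x$ is principal, every point of $\Sigma_0$ has isotropy group $\s H$, and $\s G/\s H\times\Sigma_0\to M$ is a diffeomorphism onto a neighborhood of $\s G\cdot x$. The geodesics of $\Sigma_0$ starting at $x$ will be called \emph{radial}. They are perpendicular to all orbits that they meet.

\begin{lemma}\label{lem:commute}
Let $y(t)$ be a radial geodesic and let $X(t)\in\g p_{y(t)}$ be a smooth section. Then, for every $t$,
\[
X'\in\ker\ad_X+\bigl(\g p_{y}\cap[X,\g g]\bigr).
\]
In particular, $[X,X']=0$ whenever $X\in\g p^0_y$ or $X'$ is $b$-orthogonal to $\g p_y$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:flat} and~\eqref{eq:jacobi}, we have $[X,X']\in\g h$. Write $X'=Z_0+Z_1$ according to the orthogonal splitting $\g g=\ker\ad_X\oplus[X,\g g]$. The operator $\ad_X^2$ preserves $\g h$ by~\eqref{eq:jacobi2}, and it is injective on $[X,\g g]$. Hence it is bijective on $\g h\cap[X,\g g]$. So there is $V\in\g h$ with $[X,Z_1]=[X,[X,V]]$, and this gives $Z_1=[X,V]\in\g p_y$.

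If $X\in\g p_y^0$, then $[X,Z_1]=0$. If $X'\perp\g p_y$, then $b(Z_1,Z_1)=b(X',Z_1)=0$.
\end{proof}

The semisimple part of the leaf does not move at all.

\begin{lemma}\label{lem:ss}
We have $\g p_y^1=\g p_x^1$ for every $y\in\Sigma_0$.
\end{lemma}

\begin{proof}
Let $y(t)$ be a radial geodesic, fix $t$, and write $\g p=\g p_{y(t)}$. For $X\in\g p$, let $DX$ be the component $b$-orthogonal to $\g p$ of the derivative of a section through $X$. This defines a linear map $D\colon\g p\to\g p^\perp$. It commutes with $\ad\g h$, because $\g h$ is constant along the geodesic. Moreover, each $X\in\g p$ extends to a section whose derivative at $t$ is exactly $DX$.

Lemma~\ref{lem:commute} gives $[X,DX]=0$, and polarization gives $[X,DY]=[DX,Y]$ for $X,Y\in\g p$. The bracket of two sections lies in the fixed subspace $\g h$. Differentiating it, we get
\[
2[X,DY]=[DX,Y]+[X,DY]\in\g h .
\]
Consequently, for $X,Y,V\in\g p$,
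\[
D[[X,Y],V]=[[X,Y],DV]=[X,[Y,DV]]-[Y,[X,DV]]\in[\g p,\g h]\subset\g p .
\]
Since $D$ takes values in $\g p^\perp$, it vanishes on $\g p^1_{y(t)}$.

By~\eqref{eq:split}, the complementary subspaces $\g p^0_{y(t)}$ and $\g p^1_{y(t)}$ have upper semicontinuous dimensions, so they form smooth bundles. The derivative of a section of $\g p^1$ lies in $\g p$ by the above, and it lies in the fixed subspace $[\g h,\g g]$. So it is again a section of $\g p^1$, and $\g p^1_{y(t)}$ is constant.
\end{proof}

The flat part may move, but only inside the torus $\s T$. For $y\in\Sigma_0$ we define $\g a_y=\g p^0_y\oplus\g a^1$. By Lemma~\ref{lem:ss} and~\eqref{eq:split}, this is a maximal abelian subspace of $\g p_y$, and it depends analytically on $y$. By semicontinuity and~\eqref{eq:choice}, after shrinking $\Sigma_0$ we may assume that $\dim\g z(\g a_y)$ is constant.

\begin{lemma}\label{lem:flatpart}
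We have $\g a_y\subset\g t$ for every $y\in\Sigma_0$, and $\s T(\g a_y)=\s T$ for $y$ in a dense subset of $\Sigma_0$.
\end{lemma}

\begin{proof}
We first show that $\g z_t=\g z(\g a_{y(t)})$ is constant along a radial geodesic $y(t)$. Fix $t_0$. Take a section $X(t)=X^0(t)+X^1$, with $X^0(t)\in\g p^0_{y(t)}$ and $X^1\in\g a^1$ constant, such that $X(t_0)$ is generic in $\g a_{y(t_0)}$. Its derivative $X'=(X^0)'$ commutes with $X^0$ by Lemma~\ref{lem:commute}. It commutes with $X^1$ because $[X^0(t),X^1]=0$ for all $t$. Hence $X'(t_0)\in\g z_{t_0}$. If $V(t)$ is a smooth section of $\g z_t$, then differentiating $[X,V]=0$ at $t_0$ gives
\[
[X,V']=-[X',V]\in[X,\g g]\cap\g z_{t_0}=0 .
\]
So $V'(t_0)\in\g z_{t_0}$, and $\g z_t$ is constant.

It follows that all the $\g a_y$ lie in the center of $\g z(\g a)$. Let $\s T'$ be the smallest torus that contains all the $\s T(\g a_y)$ with $y\in\Sigma_0$. For each non-trivial character $\chi$ of $\s T'$, the set $\{y:d\chi(\g a_y)=0\}$ is a proper analytic subset of the connected manifold $\Sigma_0$. By Baire's theorem, $\s T(\g a_y)=\s T'$ for $y$ in a dense subset. Now~\eqref{eq:choice} gives $\dim\s T'\le\dim\s T$, and so $\s T'=\s T$.
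\end{proof}

Let $\g g=\bigoplus_\alpha\g g_\alpha$ be the decomposition of $\g g$ into real isotypic components under $\Ad(\s T)$. It is indexed by the weights of $\s T$ up to sign. The weight zero gives $\g z(\g t)$, and the sum of the other components is $[\g t,\g g]$.

\begin{proposition}\label{prop:adapted}
The torus $\s T$ has the following properties.
\begin{enumerate}[\rm(i)]
\item For every $y\in\Sigma$, the space $\g p_y\cap\g t$ contains $\g a^1$ and has dimension at least $r$.
\item For every $y\in\Sigma\cap(\s G\cdot x)$, the space $\g p_y\cap\g t$ is maximal abelian in $\g p_y$, and $\s T(\g p_y\cap\g t)=\s T$.
\item For every $y\in\Sigma_0$, the subspaces $\g g_\alpha\cdot y$ are mutually orthogonal, and $[\g t,\g g]\cdot y$ is orthogonal to $T_y\Sigma_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The linear map $\g t\to\g{so}(T_yM)$, $X\mapsto(\nabla X)_y$, with $y=\exp_xv$, depends analytically on $v\in\nu_x$. For small $v$ its kernel contains $\g a_y$, by Lemma~\ref{lem:flatpart}. Hence, for all $v$, it vanishes on $\g a^1$ and has rank at most $\dim\g t-r$.

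(ii) Here $\g p_y$ is conjugate to $\g p_x$, so its maximal abelian subspaces have dimension $r$ and are conjugate to $\g a$. By (i), $\g p_y\cap\g t$ is one of them. So $\s T(\g p_y\cap\g t)$ is a subtorus of $\s T$ that is conjugate to $\s T$.

(iii) By continuity and Lemma~\ref{lem:flatpart}, we may assume that $\s T(\g a_y)=\s T$. Let $X\in\g a_y$ be generic. The operator $-\ad_X^2$ acts on $\g g_\alpha$ as the scalar $\alpha(X)^2$, and these scalars are distinct for distinct components. By~\eqref{eq:jacobi2}, the subspaces $\g g_\alpha\cdot y$ lie in distinct eigenspaces of $R_X$, and $[\g t,\g g]\cdot y$ lies in the image of $R_X$.

Given $u\in T_y\Sigma_0$, extend $X$ to a section of the bundle $(\g a_y)$ along a curve in $\Sigma_0$ with velocity $u$. The derivative of this section lies in $\g t$, so $R_Xu=0$ by~\eqref{eq:jacobi}. As $R_X$ is self-adjoint, (iii) follows.
\end{proof}

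\subsection{The construction of involutions}\label{subsec:inv}
For $k\ge0$, let $\s T_k=\{c\in\s T:c^{2^k}=e\}$. Let $\s G_k$ be the identity component of the centralizer of $\s T_k$ in $\s G$, and denote its Lie algebra by $\g g^k$. Thus $\s G_0=\s G$ and $\s T\subset\s G_{k+1}\subset\s G_k$. Since the union of the $\s T_k$ is dense in $\s T$, we have $\g g^k=\g z(\g t)$ for large $k$. The set
\[
S_k=\s G_k\cdot\Sigma_0\cong\s G_k/(\s G_k\cap\s H)\times\Sigma_0
\]
is a submanifold of $M$ with $T_xS_k=\g g^k\cdot x\oplus\nu_x$. We give it the induced metric.

\begin{lemma}\label{lem:local}
For each $c\in\s T_{k+1}$, the formula
\[
\sigma_c(g\cdot y)=(cgc^{-1})\cdot y,\qquad\text{where $y\in\Sigma_0$ and $g\in\s G_k$ is close to $e$},
\]
defines an isometry between neighborhoods of $x$ in $S_k$. The germs $\sigma_c$ define an action of the elementary abelian $2$-group $\s T_{k+1}/\s T_k$. Near $x$, the fixed point set of this action is $S_{k+1}$.
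\end{lemma}

\begin{proof}
The algebra $\g g^k$ is a sum of components $\g g_\alpha$. Since $c^2\in\s T_k$ acts trivially on $\g g^k$, the element $c$ acts on each of these components as $\pm\mathrm{Id}$. By Proposition~\ref{prop:adapted}(iii), $\Ad(c)$ preserves the form $(Y,Z)\mapsto\langle Y,Z\rangle_y$ on $\g g^k$, for every $y\in\Sigma_0$. In particular, it preserves the kernel $\g g^k\cap\g h$ of this form. So $\sigma_c$ is a well-defined local diffeomorphism.

At $y\in\Sigma_0$ we have
\begin{equation}\label{eq:dsigma}
d\sigma_c(Y_y+u)=(\Ad(c)Y)_y+u\qquad\text{for $Y\in\g g^k$ and $u\in T_y\Sigma_0$}.
\end{equation}
Since $\Ad(c)Y-Y\in[\g t,\g g]$, Proposition~\ref{prop:adapted}(iii) also gives $\langle(\Ad(c)Y)_y,u\rangle=\langle Y_y,u\rangle$. Hence~\eqref{eq:dsigma} is a linear isometry. The relation $\sigma_c\circ g=cgc^{-1}\circ\sigma_c$ then shows that $\sigma_c$ is an isometry near $x$.

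Clearly $c\mapsto\sigma_c$ is a homomorphism that is trivial on $\s T_k$. By~\eqref{eq:dsigma}, the common fixed space of the $\sigma_c$ in $T_xS_k$ is $T_xS_{k+1}$. They all fix $S_{k+1}$ pointwise near $x$, and the last claim follows.
\end{proof}

For $k=0$, these local isometries extend to $M$, which is analytic and simply connected. The fixed point sets need not be simply connected, so in the later steps we must control the monodromy.

A \emph{completion} of $S_k$ is a closed connected analytic Riemannian manifold $M_k$, with a base point and a totally geodesic isometric immersion $M_k\to M$, which maps a neighborhood of the base point onto a neighborhood of $x$ in $S_k$. For example, $M$ is a completion of $S_0$.

Given a completion, let $\widetilde M$ be its universal cover, with base point $\tilde x$, deck group $\Gamma$ and immersion $\varphi\colon\widetilde M\to M$. We identify $T_{\tilde x}\widetilde M$ with $T_xS_k$. The fields in $\g g^k$ are tangent to $\varphi$ near $\tilde x$, and hence everywhere by analyticity. So they induce Killing fields on $M_k$ and on $\widetilde M$. The universal covering group $\widetilde{\s G}_k$ of $\s G_k$ then acts isometrically on $\widetilde M$, this action commutes with $\Gamma$, and $\varphi$ is equivariant.

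Since $\s G_k\cdot x$ is compact and embedded, and $\varphi$ is an equivariant immersion, every $\widetilde{\s G}_k$-orbit in the closed set $\varphi^{-1}(\s G_k\cdot x)$ is open in it. Therefore $\widetilde{\s G}_k\cdot\tilde x$ is closed. Its normal space at $\tilde x$ is $\nu_x$. Joining any point to this orbit by a shortest geodesic, we obtain
\begin{equation}\label{eq:sweep}
\widetilde M=\widetilde{\s G}_k\cdot\widetilde\Sigma,\qquad\text{where $\widetilde\Sigma=\exp_{\tilde x}(\nu_x)$ and $\varphi(\widetilde\Sigma)=\Sigma$}.
\end{equation}

\begin{proposition}\label{prop:global}
Let $M_k$ be a completion of $S_k$, with $M_0=M$ if $k=0$. Then the germs $\sigma_c$, for $c\in\s T_{k+1}$, extend to isometries of $\widehat M_k$.
\end{proposition}

\begin{proof}
An isometry between connected open subsets of a complete, simply connected, analytic Riemannian manifold extends uniquely to a global isometry~\cite[Chapter~VI, \S6]{KN}. So each $\sigma_c$ extends to $\widetilde M$. The extension fixes $\widetilde\Sigma$ pointwise and satisfies $(\sigma_c)_*Y=\Ad(c)Y$ for $Y\in\g g^k$. If $k=0$ we are done, so let $k\ge1$. It suffices to prove that $\delta^2$ commutes with $\sigma_c$ for every $\delta\in\Gamma$.

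Let $\Lambda=\{\lambda\in\g t:\Exp\lambda\in\s T_{k+1}\}$. For $\lambda\in\Lambda$, denote by $e^\lambda$ its exponential in $\widetilde{\s G}_k$, and put
\[
\tau_\lambda=e^{-\lambda}\circ\sigma_{\Exp\lambda}.
\]
This isometry preserves every field in $\g g^k$, so it commutes with $\widetilde{\s G}_k$. Also, $\tau_\lambda(y)=e^{-\lambda}\cdot y$ for $y\in\widetilde\Sigma$. By~\eqref{eq:sweep}, it maps every $\widetilde{\s G}_k$-orbit to itself.

\smallskip
\emph{Step 1. An isometry of $\widetilde M$ that commutes with $\widetilde{\s G}_k$ and preserves every orbit is determined by its value at $\tilde x$.}

Let $\rho$ be such an isometry with $\rho(\tilde x)=\tilde x$. It fixes $\widetilde{\s G}_k\cdot\tilde x$ pointwise, and so it preserves the image under $\exp_{\tilde x}$ of a small ball in $\nu_x$. Distinct points of this slice lie in distinct orbits, because the same is true for $\Sigma_0$ and $\s G$. Hence $\rho$ fixes the slice pointwise. Thus $d\rho_{\tilde x}=\mathrm{Id}$ and $\rho$ is the identity.

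\smallskip
\emph{Step 2. For each $\delta\in\Gamma$ there is $g\in\widetilde{\s G}_k$ such that $w=\Ad(g)$ preserves $\g t$, and $\delta\tau_\lambda\delta^{-1}=\tau_{w\lambda}$ for all $\lambda\in\Lambda$.}

By~\eqref{eq:sweep}, we can write $\delta^{-1}\tilde x=g\cdot y$ with $g\in\widetilde{\s G}_k$ and $y\in\widetilde\Sigma$. Applying $\varphi$ we get $x=g\cdot\varphi(y)$, so $\varphi(y)\in\Sigma\cap(\s G\cdot x)$. By Proposition~\ref{prop:adapted}(ii), the space $\g a'=\Ad(g)(\g p_{\varphi(y)}\cap\g t)$ is maximal abelian in $\g p_x$. Both $\g a$ and $\g a'$ lie in the Lie triple system $\g q=\g p_x\cap\g g^k$. So $\Ad(h)\g a'=\g a$ for some $h$ in the connected subgroup of $\widetilde{\s G}_k$ with Lie algebra $[\g q,\g q]\subset\g h$.

This element $h$ fixes $\tilde x$, and hence also $\delta^{-1}\tilde x$. Replacing $g$ by $hg$, we may assume that $\g a'=\g a$. Both $\g p_{\varphi(y)}\cap\g t$ and $\g a$ generate dense subgroups of $\s T$, so the image of $g$ in $\s G_k$ normalizes $\s T$. In particular, $w=\Ad(g)$ preserves $\g t$ and $\Lambda$. Now
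\[
\delta\tau_\lambda\delta^{-1}(\tilde x)=\delta\,\tau_\lambda(g\cdot y)=\delta(g\,e^{-\lambda}\cdot y)=\delta(e^{-w\lambda}g\cdot y)=e^{-w\lambda}\cdot\tilde x=\tau_{w\lambda}(\tilde x).
\]
The isometries $\delta\tau_\lambda\delta^{-1}$ and $\tau_{w\lambda}$ commute with $\widetilde{\s G}_k$ and preserve every orbit. They coincide by Step~1.

\smallskip
\emph{Step 3. Conclusion.}

The restriction of $w$ to $\g t$ preserves $b$ and the unit lattice of $\s T$, so it has finite order. Since $k\ge1$, the group $\s G_k$ centralizes the $2$-torsion subgroup $\s T_1$. This means that $w\equiv\mathrm{Id}\pmod2$ on the unit lattice, and then $w^2\equiv\mathrm{Id}\pmod 4$. By Minkowski's lemma~\cite{Minkowski}, an integral matrix of finite order that is congruent to the identity modulo $4$ is the identity. Hence $w^2=\mathrm{Id}$ on $\g t$.

By Step~2, $\delta^2$ commutes with every $\tau_\lambda$. It also commutes with $e^\lambda$, and therefore with every $\sigma_c$.
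\end{proof}

\begin{proof}[Proof of Theorem~C]
We start with $M_0=M$. Given a completion $M_k$ of $S_k$, Proposition~\ref{prop:global} provides an isometric action of $\s T_{k+1}/\s T_k$ on $\widehat M_k$. Let $M_{k+1}$ be the component of its fixed point set through the base point. It is closed and totally geodesic, and by Lemma~\ref{lem:local} it is a completion of $S_{k+1}$. Choose $m$ with $\g g^m=\g z(\g t)$ and put $N=M_m$.

The image of $N$ in $M$ contains $\Sigma$, so it meets every orbit. Since $\g a\subset\g z(\g t)$, we have
\[
\dim N=\dim(\g z(\g t)\cdot x)+\dim\nu_x\ge r+\cohom(M).
\]
This proves (i).

By~\eqref{eq:sweep}, every point in the image of $N$ has the form $g\cdot y$ with $g\in\s G_m$ and $y\in\Sigma$. As $\s G_m$ centralizes $\g t$, we have $\g p_{g\cdot y}\cap\g t=\g p_y\cap\g t$. By Proposition~\ref{prop:adapted}(i), this space contains $\g a^1$ and has dimension at least $r$. Recall that the fields in $\g t$ are tangent to $N$, and that a non-zero transvection at a point does not vanish at that point. Hence the fields in $\g a^1$ induce $r_1$ independent parallel fields on $N$. Likewise, the torus in $\Isom(N)$ generated by $\g t$ has all orbits of dimension at least $r$. This proves (ii) and (iii).

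Finally, if $L$ is flat, then $\g a=\g p_x^0$ commutes with $\g h$ by~\eqref{eq:split}. So $\g h\subset\g z(\g t)$, and $\dim M-\dim N=\dim\g g-\dim\g z(\g t)=\dim[\g t,\g g]$, which is even.
\end{proof}

\section{The index of symmetry of CROSSes and of positively curved manifolds}\label{sec:cross}

\subsection{Analytic metrics on CROSSes}\label{subsec:proofA}
We now combine Theorem~C with the results of \S\ref{subsec:smith}.

\begin{proof}[Proof of Theorem~A]
Let $L$ and $M_0,\ldots,M_m=N$ be as in Theorem~C. By Lemma~\ref{lem:smith} and induction, all the $M_k$ are monogenic.

Suppose that $L$ is flat, so that $r=\is(M)$. By Theorem~C(iii) and Lemma~\ref{lem:torus}(ii), we have $\is(M)=1$ and $\dim N$ is odd. By Theorem~C(iv), $\dim M$ is odd as well. This contradicts~\eqref{eq:star}.

Hence $r_1\ge1$. By Theorem~C(ii) and Lemma~\ref{lem:torus}(i), we have $\dim N=1$. Then Theorem~C(i) gives $\cohom(M)=0$, so $M$ is homogeneous. The second assertion now follows from Theorem~\ref{th:CORV}.
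\end{proof}

\begin{remark}
The hypothesis~\eqref{eq:star} only needs to be checked locally. Suppose that every point of some open set admits $j$ independent local Killing fields that are parallel at that point. These fields extend to $M$ by a theorem of Nomizu~\cite{Nomizu}, and then $\is(M)\ge j$ by analyticity.
\end{remark}

\subsection{Inhomogeneous examples}\label{subsec:examples}
The following deformation keeps transvections and destroys homogeneity.

\begin{lemma}\label{lem:graph}
Let $(M,g)$ be a closed Riemannian manifold and let $f$ be a smooth function. Assume that $\Hess f$ is semidefinite and has rank at least two at some critical point of $f$. Put $g_\kappa=g+\kappa\,df^2$ for $\kappa>0$.
\begin{enumerate}[\rm(i)]
\item If $X$ is a transvection of $g$ at $x$ and $df(X)\equiv0$, then $X$ is a transvection of $g_\kappa$ at $x$.
\item For large $\kappa$, the metric $g_\kappa$ is not homogeneous.
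\end{enumerate}
\end{lemma}

\begin{proof}
The field $X$ is Killing for $g_\kappa$ and has the same dual $1$-form $X^\flat$ for both metrics. A Killing field is a transvection at $x$ exactly when $dX^\flat$ vanishes at $x$. This proves (i).

The metric $g_\kappa$ is induced on the graph of $\sqrt\kappa f$ in $M\times\R$, whose second fundamental form is $\sqrt\kappa\,(1+\kappa|df|^2)^{-1/2}\Hess f$. By the Gauss equation, the scalar curvature of $g_\kappa$ at a fixed regular point of $f$ stays bounded as $\kappa\to\infty$. At the given critical point it equals $\mathrm{scal}_g+\kappa\bigl((\Delta f)^2-|\Hess f|^2\bigr)$, which tends to infinity. This proves (ii).
\end{proof}

\begin{proposition}\label{prop:examples}
There are inhomogeneous Riemannian metrics of the following kinds.
\begin{enumerate}[\rm(i)]
\item Analytic metrics of index one on $\s S^{2n+1}$, for every $n\ge1$.
\item Smooth metrics of non-negative curvature and index at least $\lfloor\frac{n-1}2\rfloor$ on $\s S^n$, for every $n\ge3$.
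\item Analytic metrics of index at least $2n-2$ on a closed simply connected manifold with the rational cohomology ring of $\C\s P^{2n-1}$, for every $n\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) On the unit sphere of $\C\times\C^n$, with coordinates $(z,w)$, put $s=|z|^2$, $\eta_1=\mathrm{Im}(\bar z\,dz)$ and $\eta_2=\mathrm{Im}\sum_j\bar w_j\,dw_j$. Let $A(s)=-2+\frac53s-\frac12s^2$, and consider the $\s U_1\times\s U_n$-invariant analytic tensor
\[
g=g_{\mathrm{round}}+A(s)\,\eta_1^2+s(1-s)\,\eta_1\eta_2+A(1-s)\,\eta_2^2 .
\]
Where $0<s<1$, put $\theta_1=\eta_1/s$ and $\theta_2=\eta_2/(1-s)$. Then
\[
g=\frac{ds^2}{4s(1-s)}+h+(1-s)\,g_{\C\s P^{n-1}},\qquad h=\sum_{i,j}h_{ij}(s)\,\theta_i\theta_j,
\]
where $h_{11}=s+s^2A(s)$, $h_{22}(s)=h_{11}(1-s)$ and $h_{12}=\frac12s^2(1-s)^2$. Differentiating the coefficients with respect to $s$, we find
\begin{equation}\label{eq:hprime}
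h'=(1-2s)\bigl((1-s)\theta_1+s\,\theta_2\bigr)^2 .
\end{equation}
In particular, $(h_{11}-h_{12})'=(1-2s)^2(1-s)\geq0$. So $h_{11}>h_{12}>0$ on $(0,1)$, and by symmetry $h_{22}>h_{12}$. Together with $h_{11}(1)=h_{22}(0)=\frac16$, this shows that $g$ is positive definite on the whole sphere.

Let $x=(z,w_1,0,\ldots,0)$ be a point with $s=s_0\in(0,1)$. It lies on the totally geodesic $3$-sphere fixed by $\s U_{n-1}$. Consider the Killing field given by
\[
X=i\diag(s_0,\,s_0-1,\,\mu,\ldots,\mu),\qquad\mu\in\R .
\]
On that $3$-sphere we have $dX^\flat=ds\wedge h'(X,\cdot)$, which vanishes at $x$ by~\eqref{eq:hprime}. The endomorphism $(\nabla X)_x$ commutes with $\s U_{n-1}$. So it preserves the normal space $\C^{n-1}$ of the $3$-sphere and acts on it as a real multiple of $i$. A suitable choice of $\mu$ makes this multiple zero.

Thus every point with $0<s<1$ has a non-zero transvection in $\g u_1\oplus\g u_n$. By Lemma~\ref{lem:graph} and semicontinuity, $g+\kappa\,ds^2$ is inhomogeneous and has positive index for large $\kappa$. Its index equals one by Theorem~A.

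(ii) Write $n=p+q+1$ with $p=\lfloor\frac{n-1}2\rfloor\le q$. Let $f$ be a smooth concave function on $[0,5]$ that equals $\sin t$ near $0$ and is a positive constant on $[2,5]$. Then
\[
dt^2+f(t)^2g_{\s S^p}+f(5-t)^2g_{\s S^q}
\]
is a smooth metric of non-negative curvature on $\s S^n$, invariant under $\s{SO}_{p+1}\times\s{SO}_{q+1}$. The region $t>2$ is a Riemannian product with a round factor $\s S^p$, and the region $t<3$ is a Riemannian product with a round factor $\s S^q$. The transvections of these factors show that the index is at least $p$. The Ricci tensor has larger rank near $t=0$ than for $2<t<3$, so the metric is not homogeneous.

(iii) The Grassmannian of oriented $2$-planes in $\R^{2n+1}$ is simply connected and has the rational cohomology ring of $\C\s P^{2n-1}$. Give it the symmetric metric and fix a unit vector $e$. Let $f(P)$ be the squared length of the projection of $e$ to the plane $P$. This function is analytic and invariant under the stabilizer $\s{SO}_{2n}$ of $e$. At a plane orthogonal to $e$, its Hessian is semidefinite of rank two.

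Each plane $P$ contains a unit vector $u\perp e$. For every $v\perp P+\R e$, the element $u\wedge v\in\g{so}_{2n}$ is a transvection at $P$. These elements form a space of dimension at least $2n-2$, and Lemma~\ref{lem:graph} applies.
\end{proof}

\subsection{Positively curved manifolds}\label{subsec:positive}
We use the classification of simply connected positively curved homogeneous spaces, due to Berger, Wallach, Aloff--Wallach and B\'erard Bergery, in the form given by Wilking and Ziller~\cite{WZ}. It lists all transitive compact connected groups. If such a space $\s G/\s H$ is not diffeomorphic to a CROSS, then, up to a finite kernel, it is one of the following:
\begin{enumerate}[\rm(a)]
\item the isotropy irreducible Berger space $\s{Sp}_2/\s{Sp}_1^{\max}$;
\item a Wallach space $\s{SU}_3/\s T^2$, $\s{Sp}_3/\s{Sp}_1^3$ or $\s F_4/\s{Spin}_8$;
\item the Aloff--Wallach space $W_{1,1}=(\s{SU}_3\times\s{SO}_3)/\s U_2$;
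\item the Berger space $\s{SU}_5/\s{Sp}_2\s U_1$;
\item an Aloff--Wallach space $W_{p,q}$ with $p\ge q\ge1$, where $\g g=\g{su}_3$ or $\g u_3$, and $\g h\cap\g{su}_3$ is spanned by $i\diag(p,q,-p-q)$.
\end{enumerate}
We will also need the fact that the normal homogeneous metric on $\s{SU}_3/\s U_1$ is not positively curved. Indeed, let $C$ be a cyclic permutation matrix of order three. Then $C-C^{-1}$ and $i(C+C^{-1})$ commute and are orthogonal to all diagonal matrices, so they span a plane of zero curvature.

\begin{proof}[Proof of Theorem~B(ii)]
By part (i), $M=\s G/\s H$ is homogeneous, where $\s G=\Isom^0(M)$. Being homogeneous and positively curved, it is compact. If $M$ is diffeomorphic to a CROSS, the claim follows from Theorem~\ref{th:CORV}.

Otherwise, $(\s G,\s H)$ appears in the list above and $M$ is not symmetric. So $\g s$ is a non-zero, proper, invariant and integrable distribution. This excludes (a). We will exclude (b), (c) and (d), and show that $\is(M)=1$ in case (e). We write $\g p$ for the space of transvections at the base point. It is an $\s H$-submodule of $\g g$ isomorphic to the tangent space of the leaf.

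\smallskip
\emph{Case} (b). The isotropy representation is a sum $\g m_1\oplus\g m_2\oplus\g m_3$ of inequivalent irreducible modules, none of which occurs in $\g h$. We have $[\g m_i,\g m_j]=\g m_k$ for distinct $i,j,k$, and the metric is $\sum x_i\,b|_{\g m_i}$. Since $\g s$ is integrable and proper, we may assume that $\g p=\g m_3$. Equation~\eqref{eq:koszul}, with $Y\in\g m_1$ and $Z\in\g m_2$, gives $x_1+x_2=x_3$.

The space $M$ is the flag manifold of the projective plane over $\C$, $\HH$ or $\OO$. The automorphisms of this division algebra act isometrically on $M$ and fix the real flag manifold, which is therefore totally geodesic. It is locally isometric to $\s{SO}_3$ with a left-invariant metric with eigenvalues $x_1,x_2,x_3$. By the formulas in~\cite{Milnor}, the curvature of the plane spanned by the first two eigenvectors is a positive multiple of
\[
(x_1-x_2)^2+2x_3(x_1+x_2)-3x_3^2=-4x_1x_2<0 .
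\]
This is a contradiction.

\smallskip
\emph{Case} (c). Here $\g h=\g u_1\oplus\{(\xi,\xi):\xi\in\g{su}_2\}$, where we identify $\g{so}_3$ with $\g{su}_2\subset\g{su}_3$. Write $\g{su}_3=\g u_1\oplus\g m_1\oplus\g m_2$, with $\g m_1=\g{su}_2$ and $\g m_2\cong\C^2$. As a metric on $\s{SU}_3/\s U_1$, our metric is homothetic to $\lambda\,b|_{\g m_1}+b|_{\g m_2}$ for some $\lambda>0$.

The distribution defined by $\g m_2$ is not integrable, so $\g p\cong\g m_1$. Hence $\g p=\{(a\xi,a'\xi):\xi\in\g{su}_2\}$ for some $a,a'\in\R$. The conditions $[\g p,\g p]\subset\g h$ and $\g p\cap\g h=0$ give $a'=-a$. The field $X=(\xi,-\xi)$ has the same value at the base point as $(2\xi,0)$. For $Y,Z\in\g m_2$, Equation~\eqref{eq:koszul} reads
\[
2\,b(\xi,[Y,Z])=2\lambda\,b(\xi,[Y,Z]).
\]
So $\lambda=1$, and the metric is the normal homogeneous metric of $\s{SU}_3/\s U_1$. This is a contradiction.

\smallskip
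\emph{Case} (d). The isotropy representation is $\g m_1\oplus\g m_2$, where $\g m_1$ is the $5$-dimensional complement of $\g{sp}_2$ in $\g{su}_4$, and $\g m_2\cong\C^4$. The metric is homothetic to $\lambda\,b|_{\g m_1}+b|_{\g m_2}$. As before, $\g m_2$ is not integrable, so $\g p=\g m_1$. Equation~\eqref{eq:koszul}, with $Y,Z\in\g m_2$, gives $\lambda=2$.

We now use the totally geodesic Aloff--Wallach space found by Taimanov~\cite{Taimanov}. Realize
\[
\g{sp}_2=\left\{\begin{pmatrix}\bar A&B\\-B^*&A\end{pmatrix}:A\in\g u_2,\ B^t=B\right\},\qquad
\g m_1=\left\{\begin{pmatrix}-\bar A&B\\-B^*&A\end{pmatrix}:A\in\g{su}_2,\ B^t=-B\right\}.
\]
The involution $\diag(-1,-1,1,1,1)$ is the product of $\diag(-i,-i,i,i,1)\in\s{Sp}_2$ and $\diag(-i,-i,-i,-i,1)\in\s U_1$, so it lies in $\s H$. The component of its fixed point set through the base point has dimension $3+4=7$. This component contains the orbit of the lower right block $\s{SU}_3$, whose isotropy algebra is spanned by $i\diag(0,0,1,1,-2)$. So this $7$-dimensional orbit is totally geodesic.

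For $A\in\g{su}_2$, the $\g m_1$-component of $\diag(0,A,0)$ is $\frac12\diag(-\bar A,A,0)$, and its squared $b$-length is half that of $\diag(0,A,0)$. Since $\lambda=2$, the metric induced on the orbit is the normal homogeneous metric of $\s{SU}_3/\s U_1$. This is again a contradiction.

\smallskip
\emph{Case} (e). Suppose that $\g p^1\ne0$. The semisimple algebra $\g p^1\oplus[\g p^1,\g p^1]$ lies in $\g{su}_3$, and $[\g p^1,\g p^1]$ lies in the line $\g h\cap\g{su}_3$. So this algebra is isomorphic to $\g{su}_2$ and contains $i\diag(p,q,-p-q)$. However, every element of $\g{su}_2$ has a zero eigenvalue in any representation on $\C^3$, and this contradicts $p\geq q\ge1$. Hence the leaves of symmetry are flat. They are totally geodesic in a positively curved manifold, so $\is(M)=1$.
\end{proof}

\end{document}
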